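\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{$\C^*$-actions and Hermitian symmetric spaces of tube type:\\ arbitrary Picard number and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that a smooth projective variety of Picard number one is a Hermitian symmetric space of tube type if and only if two general points are the source and sink of a $\C^*$-action of Euler type at both. We remove the assumptions on smoothness and Picard number: the projective varieties with this property are exactly the equivariant compactifications of the homogeneous varieties attached to unital Jordan algebras. We deduce a characterization of Hermitian symmetric spaces of tube type in every Picard number, in which only one of the two points has to be general. We also classify the $\Q$-factorial examples of Picard number one in terms of Jordan algebras.
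\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Hermitian symmetric spaces carry $\C^*$-actions with very simple weights, and one may ask how far such actions determine them. Let $X$ be a projective variety, possibly singular. An action $\lambda$ of $\C^*$ is \emph{of Euler type} at a nonsingular fixed point $x$ if $\lambda(t)$ acts on $T_xX$ as multiplication by $t$. We call $\lambda$ \emph{bi-Euler with ends $(x,y)$} if $\lambda$ is of Euler type at $x$ and $\lambda^{-1}$ is of Euler type at $y$. An action is \emph{equalized} at a nonsingular fixed point if its weights there lie in $\{-1,0,1\}$. We consider two conditions, of which the second implies the first.
\begin{itemize}
\item[(E1)] For a general point $x\in X$, there is a bi-Euler action with ends $(x,y)$ for some $y$.
\item[(E2)] For a general pair $(x,y)\in X\times X$, there is a bi-Euler action with ends $(x,y)$.
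\end{itemize}

The irreducible Hermitian symmetric spaces (IHSS) of tube type are the smooth quadrics of dimension $\neq2$, $Gr(r,2r)$, $Lag(r,2r)$, the spinor varieties $\mathbb{S}_{2r}$, and $E_7/P_7$. A \emph{Hermitian symmetric space of tube type} is a finite product of these. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} singled them out among rational homogeneous spaces of Picard number one by an equalized action with isolated source and sink. Liu obtained a characterization that does not assume homogeneity.

\begin{thm}[{\cite[Theorem 1.2]{Liu}}]\label{liu}
A smooth projective variety of Picard number one satisfies {\rm(E2)} if and only if it is an IHSS of tube type.
\end{thm}

Several related results have appeared since, all for smooth varieties. Occhetta and Sol\'a Conde \cite{OS} characterize IHSS in Picard number one by an equalized action with an isolated extremal fixed point, assuming an unsplit covering family of rational curves that are all free. Ding and Luo \cite{DL} treat Euler-symmetric varieties generated by one polynomial. \'Alvarez, Clarke and Gonz\'alez \cite{ACG} characterize $(\PP^1)^n$ by an equalized action with finitely many fixed points together with a nefness condition.

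Our first result describes all projective varieties satisfying (E1) or (E2). To a finite-dimensional unital Jordan algebra $J$, Loos \cite{Lo} attaches a quasi-projective variety $X_J$ containing $J$ as an open subset. It is homogeneous under the group $G_J$ generated by the translations of $J$ and the inversion $z\mapsto-z^{-1}$ (see Lemma \ref{XJ}). A \emph{compactification} of $X_J$ is a projective variety containing it as an open subset. We call it \emph{additive} if the action of the translations and homotheties of $J$ extends to it, and \emph{conformal} if the action of $G_J$ does.

\begin{thm}\label{A}
Let $X$ be a projective variety, with arbitrary singularities and Picard number.
\begin{enumerate}
\item $X$ satisfies {\rm(E2)} if and only if it is a conformal compactification of some $X_J$.
\item $X$ satisfies {\rm(E1)} if and only if it is an additive compactification of some $X_J$.
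\item In either case $X$ determines $J$ up to isomorphism, and $X$ is a Hermitian symmetric space of tube type if and only if $J$ is semisimple.
\item Every unital Jordan algebra arises from a smooth projective variety satisfying {\rm(E2)}.
\end{enumerate}
\end{thm}

So some hypothesis must take the place of Picard number one if symmetric spaces are to be recovered. It suffices that effective divisors be nef. This holds in Picard number one, and also on every homogeneous variety.

\begin{thm}\label{B}
For a smooth projective variety $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is a Hermitian symmetric space of tube type.
\item[(b)] Every effective divisor on $X$ is nef, and $X$ satisfies {\rm(E2)}.
\item[(c)] Every effective divisor on $X$ is nef, and $X$ satisfies {\rm(E1)}.
\item[(d)] Every effective divisor on $X$ is nef, and $X$ has one bi-Euler action that is equalized at the fixed points with exactly one negative weight.
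\end{itemize}
\end{thm}

Theorem \ref{liu} is the case of Picard number one of (a)$\Leftrightarrow$(b). For the singular version, let $R$ be the radical of $J$, let $N$ be a reduced equation of the set of non-invertible elements, and put
\[
S(J)=\bigoplus_{k\ge0}S_k,\qquad S_k=\{f\in\C[J]: N(z)^kf(-z^{-1})\in\C[J]\}.
\]

\begin{thm}\label{Cthm}
\begin{enumerate}
\item Let $X$ be a normal $\Q$-factorial projective variety that satisfies {\rm(E1)} and on which every effective divisor is nef. Then $X$ satisfies {\rm(E2)} and $X\cong\Proj S(J)$. If $X$ has at most isolated singularities, it is a Hermitian symmetric space of tube type or the cone over a smooth quadric.
\item Up to isomorphism, $J\mapsto\Proj S(J)$ is a bijection from the unital Jordan algebras with $J/R$ simple and $S(J)$ finitely generated to the normal $\Q$-factorial projective varieties of Picard number one satisfying {\rm(E2)}.
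\item Finite generation is not automatic in {\rm(2)}: it fails for an algebra of dimension $17$ with $J/R=\C$.
\end{enumerate}
\end{thm}

The method also applies to a single equalized action with no condition on divisors. For rational homogeneous varieties, the link with Jordan inversion appears in \cite{ORSW,FS}.

\begin{cor}\label{D}
A smooth projective variety with an equalized $\C^*$-action with isolated source and sink is a conformal compactification of some $X_J$, and the action is by the homotheties of $J$.
\end{cor}

In contrast, one bi-Euler action with no further condition is not enough, even in Picard number one. Example \ref{adj} gives counterexamples in every even dimension $\ge4$.

\subsection{Outline of the proof}
A bi-Euler action provides two vector spaces $V,W\subset X$, glued by a birational map of degree $-1$. If $x$ is general, the translations of $V$ extend to $X$, as in the theory of Euler-symmetric varieties of Fu and Hwang \cite{FH}. On $W$ they give commuting quadratic vector fields, and this forces the gluing map to be a Jordan inversion. Recovering a Jordan algebra from the differential of its inversion is a classical idea; see McCrimmon \cite{Mc}. Pirio and Russo \cite{PR} used it to relate possibly singular varieties covered by twisted cubics to Jordan algebras of rank three.

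For Theorem \ref{B} we must show that $R=0$. Nefness makes the boundary divisor ample. The Peirce subalgebras of rank one and two close up to components of fixed loci of tori, so these closures are smooth. On them the action has bandwidth at most two, in the terminology of \cite{RW}, and this excludes a radical. We use neither Theorem \ref{liu} nor varieties of minimal rational tangents.

Section 2 constructs the Jordan algebra. Section 3 studies the boundary and the radical. Section 4 proves the main results and gives examples.

\subsection*{Notations}
Varieties are irreducible, reduced, of positive dimension and defined over $\C$. Jordan algebras are finite-dimensional with unit $e$. Weights are counted with multiplicity. For a projective variety $X$ we put $G=\Aut^0(X)$, an algebraic group with Lie algebra $H^0(X,T_X)$. For a quadratic map $Q$ we write $Q(z,w)=Q(z+w)-Q(z)-Q(w)$. On a vector space, $\tau_a$ is the translation by $a$ and $\partial_a$ is the constant vector field $a$.

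\section{From $\C^*$-actions to Jordan algebras}

\subsection{The variety of a Jordan algebra}
Let $J$ be a Jordan algebra and $J^\times$ its set of invertible elements. Let $L(z)$ be multiplication by $z$, and put $P(z)=2L(z)^2-L(z^2)$ and $j(z)=-z^{-1}$. We use the following standard facts \cite{Ja,Ko}.
\begin{itemize}
\item[(J1)] $z\in J^\times$ if and only if $P(z)$ is invertible, and then $z^{-1}=P(z)^{-1}z$. The map $j$ is an involution of $J^\times$ with $dj_z=P(j(z))$. For $b\in J^\times$ one has $j\circ P(b)=P(b)^{-1}\circ j$.
\item[(J2)] The vector fields $\partial_a$ and $\delta_a=j_*\partial_a:z\mapsto P(z)a$ generate a Lie algebra $\fg_J=\fg_{-1}\oplus\fg_0\oplus\fg_1$. Here $\fg_{-1}=\{\partial_a\}$, $\fg_1=\{\delta_a\}$, and $\fg_0=[\fg_{-1},\fg_1]$ consists of linear fields.
\end{itemize}
Since $[\partial_e,\delta_a]=2L(a)$, the space $\fg_0$ contains all $L(a)$, including the Euler field $L(e)$. It follows that $\fg_J$ is perfect and has trivial center.

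The next lemma is known \cite{Lo,BN}. We include a construction.

\begin{lem}\label{XJ}
There are a quasi-projective variety $X_J$ containing $J$ as an open subset, and a connected linear algebraic group $G_J$ acting faithfully and transitively on $X_J$, with the following properties.
\begin{enumerate}
\item The Lie algebra of $G_J$ acts on $J$ as $\fg_J$, and $G_J$ contains the translations, the homotheties and $j$.
\item For $w\in J$, the point $j(w)\in X_J$ lies in $J$ if and only if $w\in J^\times$.
\item Put $\infty=j(0)$. The orbit of $(0,\infty)$ is open in $X_J\times X_J$, and $X_J=\bigcup_{a\in J}\tau_aj(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_J\subset\Aut(\fg_J)$ be generated by the vector groups $\exp(\ad\fg_{\pm1})$. It is closed and connected, with Lie algebra $\fg_J$. Let $\fh_a\subset\fg_J$ be the subalgebra of fields vanishing at $a\in J$. The $\fh_a$ are distinct, since $L(e)-\partial_a$ vanishes only at $a$. Also $\fh_0=\fg_0\oplus\fg_1$ is its own normalizer. Define $X_J$ as the orbit of $\fh_0$ in the Grassmannian of $\fg_J$. Then $\dim X_J=\dim J$, and $a\mapsto\fh_a$ identifies $J$ with an open orbit of $\exp(\ad\fg_{-1})$.

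The local flow $\psi_t$ of a field in $\fg_J$ carries $\fh_a$ to $\fh_{\psi_t(a)}$, so the infinitesimal action on $J$ is the given one. An element of $G_J$ acting trivially on $X_J$ acts trivially on $\fg_J$, so the action is faithful. The flows of $\partial_e$ and $\delta_e$ generate the M\"obius maps $z\mapsto(\alpha z+\beta e)(\gamma z+\eta e)^{-1}$. This proves (1).

The open set $J$ is the locus where the $\partial_a$ span the tangent space. In the chart $w\mapsto j(w)$ these fields read $P(w)a$. This proves (2).

The stabilizer of $0$ normalizes $\fg_1$, the space of fields vanishing to second order at $0$. It therefore preserves the open orbit $j(J)$ of $\exp\fg_1$, and is transitive on it. So the orbit $\Omega$ of $(0,\infty)$ is open, and its fiber over $a\in J$ is $\tau_aj(J)$. For any $q\in X_J$ the set $\{p:(p,q)\in\Omega\}$ is open and nonempty, hence meets $J$. This proves (3).
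\end{proof}

We also use the classical correspondence \cite{Lo2,FK}.
\begin{itemize}
\item[(J3)] The varieties $X_J$ with $J$ semisimple are exactly the Hermitian symmetric spaces of tube type.
\end{itemize}

\begin{lem}\label{extend}
A compactification $X$ of $X_J$ is conformal if all the fields $\partial_a$ and $\delta_a$ extend to $X$.
\end{lem}

\begin{proof}
The subalgebra $\fg_J\subset H^0(X,T_X)$ is perfect, hence is the Lie algebra of a closed connected subgroup $G'\subset G$. By uniqueness of flows, the one-parameter subgroups of $G'$ preserve $X_J$ and agree there with those of $G_J$. So the adjoint representation is an isomorphism $G'\to G_J$ compatible with the actions.
\end{proof}

\subsection{The Jordan algebra of a bi-Euler action}
Let $X$ be any projective variety. The next two lemmas are variants of results in \cite{FH}.

\begin{lem}\label{cell}
Let $\lambda$ be of Euler type at $x$. Then $V=\{p:\lim_{t\to0}\lambda(t)p=x\}$ is open and equivariantly isomorphic to $T_xX$. The following are equivalent: {\rm(i)} $G\cdot x$ is open; {\rm(ii)} the constant fields on $V$ extend to $X$; {\rm(iii)} the translation action of $V$ extends to $X$.
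\end{lem}

\begin{proof}
By Sumihiro's theorem, $x$ has an invariant affine neighborhood $V'$ in the smooth locus. An eigenfunction on $V'$ vanishing to order exactly $k$ at $x$ has weight $k$. So the weight $k$ part of $\C[V']$ maps isomorphically to $\mathfrak m_x^k/\mathfrak m_x^{k+1}$, and $V'\cong T_xX$. Every orbit tending to $x$ meets $V'$, so $V'=V$.

The restriction of $H^0(X,T_X)$ to $V$ is a space of polynomial vector fields stable under homotheties. It therefore contains the constant term of each of its elements, which gives (i)$\Rightarrow$(ii). Under (ii), the constant fields form an abelian subalgebra on which $\lambda$ has nonzero weight. They are thus nilpotent elements of the Lie algebra of the maximal connected affine subgroup of $G$, and exponentiate to a vector group. This gives (iii), which clearly implies (i).
\end{proof}

\begin{lem}\label{general}
Under {\rm(E1)} there is a bi-Euler action with ends $(x,y)$ such that $G\cdot x$ is open. Under {\rm(E2)} there is one such that $G\cdot x$ and $G\cdot y$ are open. Two actions of Euler type at points of an open $G$-orbit are conjugate in $G$.
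\end{lem}

\begin{proof}
By conjugacy of maximal tori, the homomorphisms $\C^*\to G$ form countably many conjugacy classes. By Lemma \ref{cell}, a bi-Euler action determines its ends. So the pairs of ends form countably many $G$-orbits in $X\times X$, and the first ends form countably many orbits in $X$. Countably many orbits can cover a nonempty open set only if one of them is open. This proves the first two claims.

For the last, we may assume that both actions are of Euler type at the same point $x$ and lie in one maximal torus of its stabilizer. This torus acts faithfully on $T_xX$, so the actions coincide.
\end{proof}

\begin{prop}\label{jordan}
Let $\lambda$ be bi-Euler with ends $(x,y)$, and suppose that $G\cdot x$ is open. Let $V$ and $W$ be the open sets given by Lemma \ref{cell} for $(\lambda,x)$ and $(\lambda^{-1},y)$, and let $e\in V\cap W$. Then $V$ carries a Jordan algebra structure $J$ with unit $e$, such that the inclusion $J=V\subset X$ extends to an open embedding $X_J\subset X$ with $j(J)=W$. This compactification is additive. It is conformal if $G\cdot y$ is open.
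\end{prop}

\begin{proof}
\emph{The product.} Let $\phi:V\dashrightarrow W$ be the transition map, so that $\phi(tv)=t^{-1}\phi(v)$. By Lemma \ref{cell}, each $\partial_a$ is regular on $W$. Write it there as $w\mapsto Q(w)a$. Then $Q(\phi(v))=d\phi_v$, so the polynomial map $Q$ is homogeneous of degree two. Euler's relation gives
\begin{equation}\label{euler}
Q(\phi(v))v=-\phi(v).
\end{equation}
Identify $V$ with $W$ by $d\phi_e$. Then $\phi(e)=-e$ and $Q(e)=\mathrm{id}$. Define a commutative product by $zw=\frac12Q(z,w)e$, and let $L(z)$ be multiplication by $z$. Differentiating \eqref{euler} at $e$ in the direction $b$ gives $-Q(e,b)e+b=-b$. So $e$ is a unit.

\emph{The Jordan identity.} The fields $Q(w)b$ and $Q(w)e=w^2$ commute for every $b$, that is,
\[
Q(w,w^2)=2L(w)Q(w).
\]
Put $w=e+z$ and compare the terms of degree one, two and three in $z$. We obtain in turn
\[
Q(e,z)=2L(z),\qquad Q(z)=2L(z)^2-L(z^2),\qquad Q(z,z^2)=2L(z)Q(z).
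\]
By the second identity, the third becomes
\begin{equation}\label{cubic}
L(z^3)=2L(z)L(z^2)+L(z^2)L(z)-2L(z)^3.
\end{equation}
Applying \eqref{cubic} to $z$ gives $zz^3=z^2z^2$. The derivative of this last identity is
\[
L(z^3)+L(z)L(z^2)+2L(z)^3=4L(z^2)L(z).
\]
Together with \eqref{cubic} it yields $L(z)L(z^2)=L(z^2)L(z)$. So we have a Jordan algebra $J$, and $Q=P$. By \eqref{euler} and (J1), $\phi=j$.

\emph{The embedding.} Map the chart $\tau_aj(J)$ of $X_J$ to $X$ by sending $\tau_aj(w)$ to the image of the point $w\in W$ under $\tau_a\in G$. These maps are open embeddings. Since $\phi=j$, each agrees with the inclusion $J=V\subset X$ on a dense open set. By Lemma \ref{XJ}(3) they glue to a birational local isomorphism $X_J\to X$, which is an open embedding. Translations and homotheties act on $X$, so the compactification is additive.

The $\delta_a$ are the constant fields of $W$. If $G\cdot y$ is open they extend to $X$ by Lemma \ref{cell}, and Lemma \ref{extend} applies.
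\end{proof}

\section{The boundary and the radical}

We first recall weights of line bundles; see \cite{RW}. Let $\C^*$ act on a projective variety $Z$ with a linearized ample line bundle $A$. There is a locally constant integer-valued function $\mu$ on the fixed locus such that
\begin{equation}\label{AM}
\deg f^*A=\mu(f(\infty))-\mu(f(0))
\end{equation}
for every completed orbit map $f:\PP^1\to Z$. If $A^{m}$ embeds $Z$ nondegenerately in $\PP(U)$, then $m\mu(p)$ is the weight of the line $p\subset U$. The two limits of a general point of $Z$ are its projections to the lowest and highest weight spaces of $U$. Suppose that all general orbits run from one point $x$ to one point $y$. Then these two spaces are lines, and so
\begin{equation}\label{strict}
\mu(x)<\mu(p)<\mu(y)\quad\text{for every fixed point }p\ne x,y.
\end{equation}
The same holds for an invariant ample $\Q$-Cartier divisor, with $\mu$ taking rational values.

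\subsection{The boundary divisor}
We need two more facts about a Jordan algebra $J$ with radical $R$ \cite{Ja,FK}.
\begin{itemize}
\item[(J4)] $J/R$ is a product of simple algebras, say $s$ of them, and has some rank $r$. An element is invertible if and only if it is invertible modulo $R$. So $N$ can be taken to be the pullback of the generic norm of $J/R$. It has degree $r$, is a product $N_1\cdots N_s$ of distinct irreducible polynomials, and satisfies $N(P(b)z)=N(b)^2N(z)$.
\item[(J5)] A Jordan frame of $J/R$ lifts to orthogonal idempotents $c_1,\dots,c_r$ with sum $e$. The value $N_l(\sum t_ic_i)$ is the product of the $t_i$ for which $c_i$ maps to the $l$-th simple factor. The Peirce decomposition $J=\bigoplus_{i\le k}J_{ik}$ diagonalizes the $L(c_i)$, so that $R=\bigoplus(R\cap J_{ik})$.
\end{itemize}
For $\emptyset\ne I\subset\{1,\dots,r\}$ put $c_I=\sum_{i\in I}c_i$ and $c'_I=e-c_I$. The operator $2L(c_I')$ is diagonalizable with eigenvalues in $\{0,1,2\}$. Its kernel $J_I=\bigoplus_{i,k\in I}J_{ik}$ is a subalgebra with unit $c_I$. Thus $2L(c'_I)\in\fg_0$ generates a homomorphism $\sigma_I:\C^*\to G_J$, and $\lim_{t\to0}\sigma_I(t)$ is the projection of $J$ onto $J_I$.

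For $v\in J_I$ put $N_I(v)=N(v+c_I')$. Taking $b=tc_I+c_I'$ in (J4) shows that $N_I$ is homogeneous of degree $|I|$. It is invariant under translation by $R\cap J_I$.

Let $X$ be an additive compactification of $X_J$, and let $D$ be the closure of $X_J\setminus J$. In each chart $w\mapsto\tau_aj(w)$ it has the reduced equation $N(w)=0$. Its components are translation invariant, so they all meet $j(J)$. Hence $D=D_1+\dots+D_s$, with $D_l$ defined by $N_l$. The $D_l$ freely generate $\Cl(X_J)$, and $S_k=H^0(X_J,\cO(kD))$.

For $0\ne v\in J$, let $C_v\subset X$ be the closure of $\C v$, and put $v_\infty=\lim_{t\to\infty}tv$.

\begin{lem}\label{degree}
There is a point $y_I\in X_J$ such that, for $0\neq v\in J_I$, one has $v_\infty=y_I$ if and only if $N_I(v)\ne0$. In that case $C_v\subset X_J$ and $D\cdot C_v=|I|$.
\end{lem}

\begin{proof}
Write $c'=c'_I$ and put $y_I=\tau_{-c'}j(-c')$. If $N_I(v)\ne0$, then $v$ has an inverse $v'$ in $J_I$, and
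\[
tv=\tau_{-c'}j(w_t),\qquad w_t=-(t^{-1}v'+c'),\qquad N(w_t)=(-1)^rt^{-|I|}N_I(v')\neq 0.
\]
So $v_\infty=y_I$ and $D\cdot C_v=|I|$. Conversely, if $v_\infty=y_I$, then $tv\in\tau_{-c'}j(J)$ for large $t$. Hence $tv+c'\in J\cap j(J)=J^\times$, and $N_I(v)\ne0$.
\end{proof}

\begin{lem}\label{limit}
Let $H\subset J$ be a nonzero linear subspace, and let $p$ be a point of its closure $\overline H\subset X$. There is an effective $1$-cycle on $\overline H$, numerically equivalent to $C_v$ for general $v\in H$, whose support is connected, is invariant under homotheties, and contains $0$ and $p$.
\end{lem}

\begin{proof}
Take the closure of the family of general $C_v$ in the Chow variety of $\overline H$. All its members are connected, invariant and pass through $0$. Their union is closed and dense in $\overline H$.
\end{proof}

\begin{prop}\label{nef}
Suppose that $X$ is normal and $\Q$-factorial, and that every effective divisor on $X$ is nef. Then $X\setminus X_J$ has codimension at least two, $X$ is conformal, $D$ is ample, $X\cong\Proj S(J)$, and the Picard number of $X$ is $s$.
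\end{prop}

\begin{proof}
Suppose that $F\subset X\setminus X_J$ is a prime divisor. By Lemma \ref{degree}, $F\cdot C_v=0$ for $v\in J^\times$. Lemma \ref{limit} gives a connected effective cycle $\Gamma$ with $F\cdot\Gamma=0$ that joins $0\notin F$ to a point of $F$. Some component of $\Gamma$ meets $F$ without lying in it, and so has positive degree on $F$. This is impossible, as $F$ is nef.

So $X\setminus X_J$ has codimension at least two. By normality, vector fields on $X_J$ extend to $X$, and $X$ is conformal by Lemma \ref{extend}. Moreover the $D_l$ generate $\Cl(X)$. Let $A=\sum a_lD_l$ be ample. For $m\gg0$ the divisor $mD=A+\sum(m-a_l)D_l$ is the sum of an ample and a nef divisor. So $D$ is ample and $X\cong\Proj S(J)$.

Finally, apply the computation of Lemma \ref{degree} to $N_l$ and $v=c_i$. It shows that $D_l\cdot C_{c_i}$ is $1$ if $c_i$ maps to the $l$-th simple factor, and $0$ otherwise. So the $D_l$ are numerically independent.
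\end{proof}

\subsection{Smoothness and the radical}
Let $Z_I\subset X$ be the closure of $J_I$.

\begin{prop}\label{peirce}
Let $X$ be as in Proposition \ref{nef}. Suppose that $|I|\le2$ and that $Z_I$ lies in the smooth locus of $X$. Then $R\cap J_I=0$. If $|I|=1$, then $J_I=\C c_I$.
\end{prop}

\begin{proof}
As $X$ is conformal, $\sigma_I$ acts on $X$, and $Z_I$ is an irreducible component of its fixed locus. So $Z_I$ is smooth, and $D$ restricts to an ample line bundle on it. Consider the homothety action on $Z_I$, and normalize $\mu$ by $\mu(0)=0$. By Lemma \ref{degree}, the general orbit runs from $0$ to $y_I$, and $\mu(y_I)=|I|$.

Suppose $|I|=1$. By \eqref{strict} there are no other fixed points. So $v_\infty=y_I$ for all $0\ne v\in J_I$, and the linear form $N_I$ has zero kernel. Hence $J_I=\C c_I$ and $R\cap J_I=0$.

Suppose $|I|=2$. The remaining fixed components $Y_1,\dots,Y_m$ all have $\mu=1$. By \cite{BB}, the cell
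\[
B_l=\{p\in Z_I:\lim_{t\to\infty}tp\in Y_l\}
\]
is smooth and locally closed, and is a bundle of linear representations over $Y_l$. By \eqref{AM} and \eqref{strict}, every orbit in $B_l\setminus Y_l$ starts at $0$, and so lies in $J_I$. Lemma \ref{degree} now gives
\[
\{v\in J_I\setminus\{0\}:N_I(v)=0\}=\bigsqcup_l\,(B_l\setminus Y_l).
\]
The quotient $(B_l\setminus Y_l)/\C^*$ is a bundle of weighted projective spaces over $Y_l$. It is compact, so its image in $\PP(J_I)$ is closed. The pieces of the union above are therefore closed, and the reduced quadric cone $\{N_I=0\}$ is smooth away from the origin.

Since $N_I(t_ic_i+t_kc_k)=t_it_k$ for $I=\{i,k\}$, the form $N_I$ has rank at least two. Its zero set is then singular exactly along its kernel. So the kernel is zero, and it contains $R\cap J_I$.
\end{proof}

\subsection{Poles of the translation fields}
For smooth varieties, the openness of $G\cdot x$ follows from a condition on the weights of one action.

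\begin{prop}\label{poles}
Let $X$ be smooth and projective, and let $\lambda$ be of Euler type at $x$. Suppose that at each fixed point with exactly one negative weight, say $-m$, all weights are at most $m$. Then $G\cdot x$ is open.
\end{prop}

\begin{proof}
By Lemma \ref{cell} it suffices to show that each constant field $\partial_a$ on $V$ is regular on $X$. Otherwise it has a nonzero polar divisor $\Pi$, which is $\lambda$-invariant and disjoint from $V$. Fix a linearized ample line bundle, and choose a fixed point $p\in\Pi$ with $\mu(p)$ minimal.

The set $B=\{q:\lim_{t\to\infty}\lambda(t)q=p\}$ is an affine space, whose dimension $\nu$ is the number of negative weights at $p$. By \eqref{AM} and the choice of $p$, we have $B\cap\Pi=\{p\}$. So $\nu\le1$. Only the source $x$ has no negative weight, so $\nu=1$.

Say that a function $f$ has weight $k$ if $f\circ\lambda(t)=t^kf$. Choose local coordinates $z_1,\dots,z_n$ at $p$ and a local equation $h$ of $\Pi$, all of them eigenfunctions. Let $z_1$ have weight $-m$; the other weights lie in $[0,m]$. Near $p$ the curve $B$ is the $z_1$-axis. So the Taylor series of $h$ contains a monomial $z_1^k$ with $k\ge1$, and $h$ has weight $-km$.

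The field $\partial_a$ lowers weights by one. So each $h\,\partial_az_i$ is regular at $p$ and has weight at most $-km+m-1<0$. A regular function of negative weight is divisible by $z_1$. Hence $h/z_1$ and $(h/z_1)\partial_a$ are both regular at $p$, contrary to the definition of $\Pi$.
\end{proof}

\section{Proof of main results}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{A}]
The ``only if'' parts of (1) and (2) follow from Lemma \ref{general} and Proposition \ref{jordan}. Conversely, on an additive compactification the homotheties form a bi-Euler action with ends $(0,\infty)$. Conjugating by translations gives (E1). On a conformal compactification, conjugating by $G_J$ gives (E2), by Lemma \ref{XJ}(3).

(3) Let $X$ be an additive compactification of both $X_J$ and $X_{J'}$. By Lemma \ref{general} we may assume that the two homothety actions coincide. Then $J=J'=V$ as vector spaces. Since $dj_e=\mathrm{id}$ and $\frac12P(z,w)e=zw$, the two products are those constructed in Proposition \ref{jordan} from the same map $\phi:V\dashrightarrow W$, at the units $e$ and $e'$.

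The element $e'\in V\cap W=J^\times$ has a square root $b$ in the associative subalgebra $\C[e']$ of $J$. Then $g=P(b)$ sends $e$ to $e'$. Identify $\phi$ with the map $j$ of $J$. By (J1), $\phi\circ g=g^{-1}\circ\phi$. So the pair of linear maps $(g,g^{-1})$ is an automorphism of $(V,W,\phi)$, and $g$ is an isomorphism $J\to J'$.

If $J$ is semisimple, then $X_J$ is projective by (J3), so $X=X_J$. The converse follows from (J3) and the uniqueness of $J$.

(4) The closure of $X_J$ in the Grassmannian of $\fg_J$ is a conformal compactification. Take a $G_J$-equivariant projective resolution that is an isomorphism over the smooth locus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (a), so that $X=X_J$. Effective divisors are nef by homogeneity, and (E2) holds by Theorem \ref{A}. The tangent space at a fixed point of the homotheties is a quotient of $\fg_J$, so this action is equalized. Thus (b) and (d) hold.

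Clearly (b) implies (c). By Proposition \ref{poles}, (d) implies (c) as well.

Assume (c). Then $X$ is an additive compactification of some $X_J$. By Proposition \ref{peirce}, $R\cap J_{ik}=0$ for all $i\le k$. So $R=0$ by (J5), and (a) follows from Theorem \ref{A}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The action is bi-Euler. Apply Proposition \ref{poles} to it and to its inverse, and then apply Proposition \ref{jordan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}(1)]
The first assertion follows from Theorem \ref{A} and Proposition \ref{nef}. Suppose that the singular locus $\Sigma$ is finite and that $R\ne0$. We show that $X$ is the cone over a smooth quadric.

Embed $X$ in $\PP(U)$ by a multiple of $D$. The group $G_J$ acts on $\PP(U)$, so $\fg_J$ acts on $U$ by traceless operators. Each point of $\Sigma$ is fixed by $G_J$. As $\fg_J$ is perfect, it acts by zero on the corresponding line. This has two consequences. First, the function $\mu$ for $D$ and the homotheties is constant on $\Sigma$. Second, $Z_I\cap\Sigma=\emptyset$ whenever $|I|<r$. Indeed, $\sigma_I$ is then nontrivial and $Z_I$ lies in the lowest eigenspace of its traceless generator, whose eigenvalue is negative.

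\emph{Case $r\ge3$.} Proposition \ref{peirce} applies to all $I$ with $|I|=2$ and gives $R=0$. So this case does not occur.

\emph{Case $r=2$.} Proposition \ref{peirce} gives $J_{ii}=\C c_i$. For $0\ne u\in J_{12}$, the Peirce rules give $u^2=\alpha c_1+\beta c_2$. The Jordan identity $u(u^2c_1)=u^2(uc_1)$ reads $\frac\alpha2u=\frac{\alpha+\beta}4u$, so $\alpha=\beta$. Put $J'=\C(c_1-c_2)\oplus J_{12}$. Then
\begin{equation}\label{spin}
J=\C e\oplus J',\qquad u^2\in\C e\ \text{ for all }u\in J'.
\end{equation}

\emph{Case $r=1$.} Let $0\ne v\in R$. By Lemma \ref{degree} and \eqref{strict}, $0<D\cdot C_v<1$. So $D$ is not Cartier along $C_v$, and $v_\infty\in\Sigma$. Hence $d=D\cdot C_v$ does not depend on $v$.

For $p\in\overline R\setminus R$, Lemma \ref{limit} gives an invariant effective cycle on $\overline R$ of degree $d$ through $0$ and $p$. A component through $0$ is some $C_v$ with $v\in R$, and already has degree $d$. So the cycle equals $C_v$, and $p=v_\infty\in\Sigma$. Thus $\overline R$ meets the ample divisor $D$ in a finite set, and $\dim R=1$. So \eqref{spin} holds with $J'=R$.

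In both remaining cases, define a quadratic form $q$ on $J$ by $q(te+u)e=t^2e-u^2$ for $u\in J'$. Then $(te+u)^{-1}=(te-u)/q(te+u)$. Consider the normal quadric
\[
\mathcal Q=\{[x_0:z:x_1]:x_0x_1=q(z)\}\subset\PP(\C\oplus J\oplus\C).
\]
The action with weights $(0,1,2)$ is bi-Euler, and the translations of the chart $x_0\ne0$ extend to $\mathcal Q$. The transition map $z\mapsto z/q(z)$ equals $j$ up to a linear automorphism of the target. By Proposition \ref{jordan}, $\mathcal Q$ is a compactification of $X_J$. The complement of $X_J$ lies in $\{x_0=x_1=0\}$, which has codimension two, and the hyperplane section $x_0=0$ is $D$ or $2D$. Hence $\mathcal Q\cong\Proj S(J)\cong X$. This quadric is singular, since $R\ne0$, and its singular locus is finite. So it is the cone over a smooth quadric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}(2)]
By Theorem \ref{A} and Proposition \ref{nef}, each variety in the statement is $\Proj S(J)$ for a unique $J$. For this $J$ we have $s=1$, and $S(J)$ is finitely generated because $D$ is ample.

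Conversely, suppose that $s=1$ and that $S(J)$ is finitely generated. The Picard group of the quasi-projective variety $X_J$ is $\mathbb ZD$, and $D\cdot C_e>0$. So $D$ is ample on $X_J$, and $X_J\to X:=\Proj S(J)$ is an open embedding \cite[4.5.2]{EGA}. The section ring $S(J)$ is normal. Also $S_0=\C$, since $j$ has degree $-1$. So $X$ is normal and projective.

Choose $m$ such that $\bigoplus_kS_{mk}$ is generated by $S_m$, and let $\cO_X(1)$ be the corresponding line bundle. For $k\gg0$ we have $H^0(X,\cO_X(k))=S_{mk}=H^0(X_J,\cO_X(k))$. If $F\subset X\setminus X_J$ were a prime divisor, then $\cO_X(k)\otimes\cO_X(F)$ would be globally generated for $k\gg0$. This would give a section of $\cO_X(k)$ over $X_J$ with a pole along $F$, a contradiction.

Hence $\Cl(X)=\mathbb ZD$ and $mD$ is Cartier. So $X$ is $\Q$-factorial of Picard number one. Vector fields extend from $X_J$ by normality, so $X$ is conformal by Lemma \ref{extend} and satisfies (E2).
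\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}(3)]
We use Roberts' counterexample to Hilbert's fourteenth problem \cite{Ro}, in the form given in \cite[Chapter 7]{Fr}. It says that the kernel of the derivation
\[
\Delta_0=\sum_{l=1}^4f_l\frac{\partial}{\partial y_l},\qquad(f_1,\dots,f_4)=(x_1^3,\,x_2^3,\,x_3^3,\,x_1^2x_2^2x_3^2),
\]
of $\C[x_1,x_2,x_3,y_1,\dots,y_4]$ is not finitely generated.

Let $A=\C^8$ and $B=\C^8$ have coordinates $u_0,\dots,u_7$ and $v_1,\dots,v_8$. Define $q:A\to B$ by
\[
(q_1,\dots,q_8)=(u_1u_4,\ u_2u_5,\ u_3u_6,\ u_6u_7,\ u_0u_4-u_1^2,\ u_0u_5-u_2^2,\ u_0u_6-u_3^2,\ u_0u_7-u_4u_5).
\]
Put $J=\C e\oplus A\oplus B$, with $u^2=q(u)$ for $u\in A$ and $AB=BB=0$. This is a commutative associative algebra with $R=A\oplus B$ and $N(te+u+v)=t$. Let $\Delta=\sum q_l\,\partial/\partial v_l$ act on $\C[R]$. Suppose that $S(J)$ is finitely generated.

We first show that $\ker\Delta$ is then finitely generated. The group $SL_2$ acts on $X_J$ by M\"obius maps, and $\cO(D)$ is linearizable for it. So $SL_2$ acts on $S(J)$, with a maximal unipotent subgroup acting by the translations along $\C e$. By the Hadziev--Grosshans theorem \cite[Theorem 9.4]{Gr}, the ring $S'$ of invariants of this subgroup is finitely generated. Its $k$-th piece is $S_k\cap\C[R]$. For $f\in\C[R]$ homogeneous of degree $d$,
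\[
t^kf(j(te+u+v))=t^{k-2d}f(u,v-t^{-1}q(u))=t^{k-2d}\sum_{i\ge0}\frac{(-t)^{-i}}{i!}\Delta^if .
\]
So a nonzero such $f$ lies in $S_k$ exactly when $k\ge2d$ and $\Delta^{k-2d+1}f=0$. Thus $k-2d$ defines a nonnegative grading of $S'$ whose degree zero part is isomorphic to $\ker\Delta$. Hence $\ker\Delta$ is a quotient of $S'$, and is finitely generated.

It remains to map $\ker\Delta$ onto $\ker\Delta_0$. Define $\pi:\C[R][u_0^{-1}]\to\C[x,y]$ by
\[
(u_0,\dots,u_7)\mapsto(1,x_1,x_2,x_3,x_1^2,x_2^2,x_3^2,x_1^2x_2^2),\qquad(v_1,\dots,v_8)\mapsto(y_1,\dots,y_4,0,0,0,0).
\]
Then $\pi\Delta=\Delta_0\pi$. Put $\xi_i=u_i/u_0$. Modulo $q_5,\dots,q_8$ we have $\xi_{i+3}\equiv\xi_i^2$ for $i=1,2,3$, and $\xi_7\equiv\xi_4\xi_5$. So there are $a_{lk}\in\C[A][u_0^{-1}]$ with
\[
f_l(\xi_1,\xi_2,\xi_3)=u_0^{-2}q_l+\sum_{k=5}^8a_{lk}q_k\qquad(1\le l\le4).
\]
Define a ring map $\iota$ by $\iota(x_i)=\xi_i$ and $\iota(y_l)=u_0^{-2}v_l+\sum_{k=5}^8a_{lk}v_k$. Then $\Delta\iota=\iota\Delta_0$ and $\pi\iota=\mathrm{id}$. For $f\in\ker\Delta_0$ and $M\gg0$, the polynomial $u_0^M\iota(f)$ lies in $\ker\Delta$ and maps to $f$. So $\ker\Delta_0$ is finitely generated, contradicting Roberts' theorem.
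\end{proof}

\subsection{Necessity of the hypotheses}

\begin{example}
Let $X_0$ be the $n$-dimensional cone over a smooth quadric, $n\ge2$. Two general points of $X_0$ span a hyperbolic plane, and scaling the two isotropic lines by $t^{-1}$ and $t$ gives a bi-Euler action. So $X_0$ satisfies (E2), and smoothness is needed in Theorem \ref{B}.

The blow-up of the vertex also satisfies (E2). It is smooth and not homogeneous. It is the Hirzebruch surface $\mathbb F_2$ for $n=2$, and a Fano manifold for $n\ge3$. So the nefness condition in Theorem \ref{B} can neither be dropped nor be replaced by the Fano condition.
\end{example}

\begin{example}\label{adj}
Let $\fg$ be of type $G_2$, or $\fg=\mathfrak{so}_k$ with $k\ge7$. Let $Y\subset\PP(\fg)$ be the adjoint variety. Let $h$ be a general element of a Cartan subalgebra, and put $X=Y\cap h^\perp$; such varieties are studied in \cite{BP}. A general element of $\fg$ is conjugate to such an $h$, so $X$ is smooth by Bertini's theorem. It has dimension $4$ or $2k-8$, and Picard number one by the Lefschetz theorem.

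For a long root $\alpha$, the root space $[\fg_\alpha]$ is a point of $X$ fixed by the maximal torus. The weights of $Y$ there are $-\alpha$ and the roots $\beta$ with $\langle\beta,\alpha^\vee\rangle=-1$. As $\alpha(h)\ne0$, the hyperplane removes the weight $-\alpha$. Let $\theta$ be the highest root. Then the cocharacter $\theta^\vee$ is bi-Euler on $X$, with ends $([\fg_{-\theta}],[\fg_\theta])$.

There is a long root $\alpha$ with $\langle\theta,\alpha^\vee\rangle=-1$, and $\theta^\vee$ has a weight $2$ at $[\fg_\alpha]$. If $X$ were homogeneous, Proposition \ref{jordan} and Theorem \ref{B} would identify $\theta^\vee$ with the homothety action on $X=X_J$, which is equalized. So $X$ is not homogeneous. Hence neither the generality of $x$ in Theorem \ref{B}(c) nor the weight condition in (d) can be omitted. We do not classify the manifolds with a bi-Euler action both of whose ends lie in non-open orbits.
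\end{example}

\begin{thebibliography}{ORSW}
\bibitem[ACG]{ACG} D.~\'Alvarez, A.~Clarke, E.~Gonz\'alez, \emph{Nef Hattori classes and products of projective lines}, arXiv:2610.12683.
\bibitem[BP]{BP} V.~Benedetti, N.~Perrin, \emph{Cohomology of hyperplane sections of (co)adjoint varieties}, preprint, 2022.
\bibitem[BN]{BN} W.~Bertram, K.-H.~Neeb, \emph{Projective completions of Jordan pairs, Part I}, J. Algebra 277 (2004).
\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem[DL]{DL} C.~Ding, Z.~Luo, \emph{Smooth Euler-symmetric varieties generated by a single polynomial}, arXiv:2403.10812.
\bibitem[FK]{FK} J.~Faraut, A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.
\bibitem[FS]{FS} A.~Franceschini, L.~E.~Sol\'a Conde, \emph{Inversion maps and torus actions on rational homogeneous varieties}, arXiv:2208.14216.
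\bibitem[Fr]{Fr} G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, Springer, 2006.
\bibitem[FH]{FH} B.~Fu, J.-M.~Hwang, \emph{Euler-symmetric projective varieties}, Algebr. Geom. 7 (2020).
\bibitem[Gr]{Gr} F.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES 8 (1961).
\bibitem[Ja]{Ja} N.~Jacobson, \emph{Structure and representations of Jordan algebras}, Amer. Math. Soc., 1968.
\bibitem[Ko]{Ko} M.~Koecher, \emph{Imbedding of Jordan algebras into Lie algebras I}, Amer. J. Math. 89 (1967).
\bibitem[Liu]{Liu} Y.~Liu, \emph{A characterization of irreducible Hermitian symmetric spaces of tube type by $\C^*$-actions}, arXiv:2302.04472.
\bibitem[Lo1]{Lo} O.~Loos, \emph{Homogeneous algebraic varieties defined by Jordan pairs}, Monatsh. Math. 86 (1978).
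\bibitem[Lo2]{Lo2} O.~Loos, \emph{Bounded symmetric domains and Jordan pairs}, lecture notes, Irvine, 1977.
\bibitem[Mc]{Mc} K.~McCrimmon, \emph{Axioms for inversion in Jordan algebras}, J. Algebra 47 (1977).
\bibitem[ORSW]{ORSW} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde, J.~A.~Wi\'sniewski, \emph{Rational homogeneous spaces as geometric realizations of birational transformations}, arXiv:2112.15130.
\bibitem[OS]{OS} G.~Occhetta, L.~E.~Sol\'a Conde, \emph{Characterizing rational homogeneous spaces via $\C^*$-actions}, arXiv:2405.05654.
\bibitem[PR]{PR} L.~Pirio, F.~Russo, \emph{Extremal varieties 3-rationally connected by cubics, quadro-quadric Cremona transformations and rank 3 Jordan algebras}, arXiv:1109.3573.
\bibitem[Ro]{Ro} P.~Roberts, \emph{An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem}, J. Algebra 132 (1990).
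\bibitem[RW]{RW} E.~A.~Romano, J.~A.~Wi\'sniewski, \emph{Adjunction for varieties with a $\C^*$ action}, Transform. Groups 27 (2022).
\end{thebibliography}

\end{document}
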